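\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\G}{\Gamma}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lb}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sst}{\subseteq}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

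\title{Lie isomorphisms of finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras over an algebraically closed field of characteristic not $2$. On the ideal of products passing through three distinct primitive idempotents, we show that every Lie isomorphism $A\to B$ splits, up to central and annihilator terms, into an isomorphism and the negative of an anti-isomorphism. If the quiver has no loops and no $2$-cycle containing a multiple arrow, we describe the whole Lie isomorphism in terms of Whitney twists; neither restriction can be dropped. In particular, we solve the Lie isomorphism problem for connected algebras given by quivers without loops and $2$-cycles and arbitrary admissible relations.
\end{abstract}

\maketitle

\section*{Introduction}

A linear bijection between associative algebras $A$ and $B$ over a field $K$ is a \emph{Lie isomorphism} if it preserves the commutator $[a,b]=ab-ba$. It is \emph{proper} if it equals $\psi+\nu$, where $\psi$ is an isomorphism or the negative of an anti-isomorphism, and $\nu$ takes central values and vanishes on commutators. Herstein~\cite{Her} asked how far the commutator determines the product. For prime rings this was settled by Martindale~\cite{Mar}, Bre\v{s}ar~\cite{Bre}, and Beidar, Bre\v{s}ar, Chebotar and Martindale~\cite{BBCM}. Bezushchak, Kashuba and Zelmanov~\cite{BKZ} replaced primeness by the existence of three orthogonal full idempotents with sum $1$. For a finite-dimensional algebra over an algebraically closed field, their hypothesis means that all simple modules have dimension at least $3$. It therefore excludes every algebra given by a quiver with admissible relations. Such algebras have been treated in special families. Triangular matrices were studied by {\DJ}okovi\'c~\cite{Dok}, Cao~\cite{Cao} and Bezushchak~\cite{Bez}, and certain triangular algebras by Benkovi\v{c} and Eremita~\cite{BE}. Fornaroli, Khrypchenko and Santulo~\cite{FKS,FKS2} described the Lie automorphisms of the incidence algebra of a finite connected poset and discovered that they need not be proper.

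Here we consider arbitrary finite-dimensional algebras, over an algebraically closed field of characteristic not $2$; for quivers with relations the field need not be algebraically closed. Since any two commutative algebras of equal dimension are Lie isomorphic, some part of the product must be lost. Our first main result, Theorem~\ref{thm-general}, confines the loss. Let $T(A)$ be the ideal generated by the spaces $e_iAe_jAe_k$, where $e_i,e_j,e_k$ are distinct members of a complete set of primitive orthogonal idempotents. We prove that \emph{every} Lie isomorphism preserves or reverses the products spanning $T(A)$, up to a central term. It thereby splits $T(A)$ into two mutually annihilating ideals, on which it induces an isomorphism and an anti-isomorphism modulo annihilator terms. No fullness, faithfulness or triangularity is assumed.

Our second main result concerns \emph{thin} algebras. These include all algebras whose quiver has no loops and no $2$-cycle containing a multiple arrow. Their Lie isomorphisms come from one operation: cut the algebra along at most two vertices, replace one piece by its opposite, and glue it back with the two vertices interchanged (Theorem~\ref{thm-thin}). Two connected algebras whose quivers have no loops or $2$-cycles are Lie isomorphic exactly when they have the same dimension and, after such twists, have presentations with the same relations inside the span of the commutators (Theorem~\ref{thm-criterion}). For a connected acyclic quiver with arbitrary relations, this gives a finite and explicit list of all algebras Lie isomorphic to the given one, and all the Lie isomorphisms (Corollary~\ref{cor-acyclic}). Outside the thin case we do not obtain a classification, and Examples~\ref{ex-thick} and~\ref{ex-loop} show that the present one fails there.

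Section~\ref{sec-prelim} fixes the terminology. Section~\ref{sec-roots} studies linear maps between root sets of graphs, using Whitney's $2$-isomorphism theorem~\cite{Whi}. In Section~\ref{sec-frames} we attach such a map $\theta$ to each Lie isomorphism. For an incidence algebra, $\theta$ corresponds to the permutation of matrix units found in~\cite{FKS}, and its linearity plays the role of the admissibility condition introduced there. Sections~\ref{sec-T} and~\ref{sec-thin} contain the main results. Working with the root grading given by Peirce spaces, and modulo annihilators, are ideas used in~\cite{BKZ}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Algebras and frames}

Throughout, $K$ is a field of characteristic different from $2$. Apart from path algebras and the algebras $F(Q,\G)$ of Section~\ref{sec-thin}, an \emph{algebra} is a finite-dimensional unital associative $K$-algebra $A$ in which the minimal polynomial of every element splits over $K$. We write $J(A)$ for its radical and $Z(A)$ for its center. The splitting condition is automatic if $K$ is algebraically closed. It also holds if $A$ is \emph{basic}, by which we mean that $A/J(A)\cong K^n$. It always implies that $A/J(A)$ is a product of matrix algebras over $K$. For standard facts see~\cite{ASS}.

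A \emph{frame} of $A$ is a family $(e_i)_{i\in X}$ of orthogonal primitive idempotents with sum $1$. Any decomposition of $1$ into nonzero orthogonal idempotents refines to a frame, and any two frames are conjugate up to reindexing. Given a frame, put $A_{ij}=e_iAe_j$ and
\[
D(A)=\Span_K\{e_i: i\in X\},\qquad H(A)=\bigoplus_i A_{ii},\qquad O(A)=\bigoplus_{i\ne j}A_{ij}.
\]
Then $A_{ii}=Ke_i\oplus J(A_{ii})$, the centralizer of $D(A)$ is $H(A)$, and $O(A)\sst[A,A]$. The \emph{Peirce graph} $\G(A)$ is the simple graph on $X$ in which $i\ne j$ are adjacent if $A_{ij}+A_{ji}\neq 0$. We call $A$ \emph{connected} if $\G(A)$ is connected, that is, if $A$ is not a nontrivial direct product. Set
\[
T(A)=\sum_{i,j,k\text{ distinct}}Ae_iAe_jAe_kA,\qquad N(A)=\{h\in H(A): hO(A)=O(A)h=0\}.
\]
These are ideals, so they do not depend on the frame, and $N(A)$ annihilates $T(A)$ on both sides. The image of a subspace $S\sst A$ in $A/N(A)$ is denoted by $S^\flat$. For orientation, $T(A)=A$ if all simple modules have dimension at least $3$, and $T(A)=J(A)^2$ if $A$ is basic and its quiver has no loops or $2$-cycles.

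\subsection{Quivers and thin algebras}

Quivers are finite, and paths are composed from left to right. A \emph{presentation} of $A$ is a surjective homomorphism $\pi:KQ\to A$ that sends the trivial paths to a frame and the arrows to nonzero elements. A basic algebra has an \emph{admissible} presentation, that is, one whose kernel consists of combinations of paths of length at least $2$. In that case $Q$ is \emph{the quiver of $A$}. It has $\dim e_i(J(A)/J(A)^2)e_j$ arrows from $i$ to $j$.

\begin{definition}
A quiver is \emph{thin} if it has no loops and, whenever two vertices are joined by arrows in both directions, there is exactly one arrow in each direction. An algebra is \emph{thin} if it has a presentation, not necessarily admissible, by a thin quiver.
\end{definition}

A thin algebra is generated by $D(A)$ and $O(A)$. Incidence algebras of finite posets, quotients of path algebras of acyclic quivers, and preprojective algebras of Dynkin type are thin. So are many algebras that are not basic.

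\begin{lemma}\label{lem-thin}
Suppose that no simple $A$-module of dimension at most $2$ has a self-extension. Suppose also that, whenever $S\not\cong S'$ are one-dimensional modules with $\Ext^1(S,S')$ and $\Ext^1(S',S)$ nonzero, both spaces are one-dimensional. Then $A$ is thin.
\end{lemma}
\begin{proof}
Lift the matrix units of $A/J(A)\cong\prod_p M_{n_p}(K)$ to matrix units $e^p_{st}\in A$, and use the frame $(e^p_{ss})$. The algebra is generated by the frame, the elements $e^p_{s,s+1}$ and $e^p_{s+1,s}$, and $\dim\Ext^1(S_p,S_q)$ elements of $e^p_{11}Ae^q_{11}$ for each pair $p,q$. Here $S_p$ is the simple module of dimension $n_p$. Multiplying by matrix units, we may move the latter generators to any $e^p_{ss}Ae^q_{tt}$.

If $p=q$ and such generators exist, then $n_p\ge3$, and we move them to $e^p_{11}Ae^p_{33}$. For each pair $\{p,q\}$ of distinct indices with, say, $n_p\ge2$, we move them to $e^p_{11}Ae^q_{11}$ and $e^q_{11}Ae^p_{22}$. The resulting quiver is thin.
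\end{proof}

For example, over an algebraically closed field, the group algebra of a finite perfect group with no two-dimensional simple module is thin.

\section{Root isomorphisms of graphs}\label{sec-roots}

Let $\G$ be a finite simple graph on $X$, and let $(\delta_i)$ be the standard basis of $K^X$. The \emph{roots} of $\G$ are the vectors $\af_{ij}=\delta_i-\delta_j$ with $i,j$ adjacent. Their span is denoted by $V(\G)$. By a \emph{clique} we mean a set of at least two pairwise adjacent vertices.

\begin{definition}
A \emph{root isomorphism} $\theta:\G\to\G'$ is a linear isomorphism $V(\G)\to V(\G')$ that maps the roots of $\G$ onto the roots of $\G'$. A \emph{chart} of $\theta$ on a subgraph of $\G$ is a pair $(\lb,\ve)$, where $\lb$ is an injective map from its vertices to those of $\G'$ and $\ve=\pm1$, such that
\[
\theta(\af_{ij})=\ve\,\af_{\lb(i)\lb(j)}\quad\text{for all edges }\{i,j\}\text{ of the subgraph}.
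\]
\end{definition}

\begin{lemma}\label{lem-chart}
Let $\theta:\G\to\G'$ be a root isomorphism and $C$ a clique of $\G$.
\begin{enumerate}
\item If $|C|\ge3$, then $\theta$ has exactly one chart on $C$. If $|C|=2$, it has two, of opposite signs.
\item The set $C'=\lb(C)$ does not depend on the chart, and $C\mapsto C'$ is a bijection between the cliques of $\G$ and those of $\G'$. For cliques $C_1$ and $C_2$, the union $C_1\cup C_2$ is a clique if and only if $C_1'\cup C_2'$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $|C|=2$ of (i) is clear. Let $|C|\ge3$, fix $o\in C$, and put $\bt_i=\theta(\af_{oi})$ for $i\in C\setminus\{o\}$. These roots are linearly independent, and $\bt_j-\bt_i=\theta(\af_{ij})$ is a root.

If the difference of two independent roots $\af_{kl}$ and $\af_{mn}$ is a root, then $k=m$ or $l=n$; otherwise the difference has at least three nonzero coordinates. If two of the $\bt_i$ share their first index, then any third shares it too, since it cannot share its second index with both. Hence either all the $\bt_i$ have the same first index, or all have the same second index. So $\bt_i=\ve\af_{\lb(o)\lb(i)}$ for a sign $\ve$ and an injective map $\lb$. Taking differences shows that $(\lb,\ve)$ is a chart. It is unique, because $\lb(i)$ is the common vertex of the images of any two edges of $C$ at $i$.

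For (ii), note that $C'$ is the set of endpoints of the images of the edges of $C$. Moreover, $(\lb^{-1},\ve)$ is a chart of $\theta^{-1}$ on $C'$, and charts restrict to charts.
\end{proof}

For $|C|\ge3$ we call $\ve$ the \emph{sign} of $C$. A subclique with at least three vertices has the same sign.

\begin{definition}\label{def-twist}
Let $X=X_1\sqcup S\sqcup X_2$, where $S=\{u,v\}$, possibly with $u=v$, and no edge joins $X_1$ to $X_2$. Let $s$ be the permutation of $X$ interchanging $u$ and $v$. Form $\G'$ by replacing every edge $\{i,j\}$ that meets $X_2$ by $\{s(i),s(j)\}$. The associated \emph{twist} $\G\to\G'$ sends $\af_{ij}$ to $\af_{s(j)s(i)}$ if $\{i,j\}$ meets $X_2$, and fixes the other roots.
\end{definition}

A twist is a root isomorphism. Indeed, it is induced by the identity on the zero-sum vectors supported on $X_1\cup S$, and by $-s$ on those supported on $X_2\cup S$. These two maps agree on the intersection $K(\delta_u-\delta_v)$. The inverse of a twist is a twist.

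We use Whitney's theorem in the following form~\cite{Whi,Wag}. \emph{If a bijection between the edge sets of two $2$-connected graphs preserves cycles in both directions, then, after a sequence of twists with $u\ne v$, it is induced by a graph isomorphism.} The next statement adds signs and cut vertices to it; compare~\cite{Tho}. We call a graph \emph{$3$-connected} if it cannot be disconnected by deleting at most two vertices. This includes complete graphs.

\begin{proposition}\label{prop-whitney}
Every root isomorphism $\theta:\G\to\G'$ of connected graphs is a composition of twists and graph isomorphisms. If $\G$ is $3$-connected, then $\theta$ or $-\theta$ is induced by a graph isomorphism.
\end{proposition}
\begin{proof}
A set of edges is a cycle exactly when its roots, one for each edge, form a minimal dependent set. The dependence is unique up to a scalar: the roots read around the cycle add up to zero. Thus $\theta$ preserves cycles, and hence blocks, that is, bridges and maximal $2$-connected subgraphs.

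A twist of a block extends to a twist of $\G$, by putting each branch attached to the block on the side of its point of attachment. This extension has a chart on every other block. By Whitney's theorem, we may therefore assume that on each block $G$ we have $\theta(\af_{ij})=\pm\af_{\lb_G(i)\lb_G(j)}$, where $\lb_G$ is an isomorphism of blocks. By uniqueness of the dependence, the sign is constant on cycles, and hence on $G$. So $\theta$ has a chart on each block.

Suppose that $\G$ is a union of two subgraphs $G_1,G_2$ with one common vertex $u$. A twist at $\{u,v\}$ moves the point of attachment to any given $v\in G_1$. A second twist does the same in $G_2$. Both have charts on all blocks. Mark one vertex in each block of $\G$, and mark the corresponding vertices in $\G'$. Regluing one block at a time, together with the branches beyond it, we can make all marked vertices of $\G$ coincide with a single vertex $o$. We do the same in $\G'$. The maps $\lb_G$ now glue to a graph isomorphism. Finally, the twist with $S=\{o\}$ and $X_2=G\setminus\{o\}$ changes the sign on $G$ alone.

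If $\G$ is $3$-connected, then $X_1$ or $X_2$ is empty in every twist. The twist is then $-s$ or the identity, and its target is again $3$-connected.
\end{proof}

\section{The root isomorphism induced by a Lie isomorphism}\label{sec-frames}

Let $\vf:A\to B$ be a Lie isomorphism, and fix a frame $(e_i)$ of $A$. The following lemma is close to Siciliano's description of the Cartan subalgebras of an associative algebra~\cite{Sic}.

\begin{lemma}\label{lem-adapted}
There is a frame $(f_k)$ of $B$ such that $\vf(D(A)+Z(A))=D(B)+Z(B)$.
\end{lemma}
\begin{proof}
Let $b=b_s+b_n$ be the Jordan decomposition of an element $b$ in $K[b]$. The operators $\ad b_s$ and $\ad b_n$ commute; the first is diagonalizable and the second is nilpotent. So if $\ad b$ is diagonalizable, then $b_n$ is central.

Apply this to the commuting elements $\vf(e_i)$. Their semisimple parts generate a subalgebra spanned by orthogonal idempotents, which we refine to a frame $(f_k)$. Then $\vf(D(A))\sst D(B)+Z(B)$.

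Consequently $a=\vf^{-1}(f_k)$ commutes with $D(A)$, so it lies in $H(A)$. Its semisimple part therefore belongs to $D(A)$. Its nilpotent part is central, since $\ad a$ is diagonalizable. As $\vf(Z(A))=Z(B)$, the lemma follows.
\end{proof}

We call such a pair of frames \emph{adapted} to $\vf$, and use adapted frames from now on.

\begin{proposition}\label{prop-theta}
We have $\vf(H(A))=H(B)$. There is a root isomorphism $\theta:\G(A)\to\G(B)$ such that $\vf(A_{ij})=B_{kl}$ whenever $\theta(\af_{ij})=\af_{kl}$.
\end{proposition}
\begin{proof}
Regard $\af_{ij}$ as the functional $\sum d_re_r\mapsto d_i-d_j$ on $D(A)$. This identifies $V(\G(A))$ with the dual of $\ad D(A)$. The $\af_{ij}$ are nonzero and pairwise distinct, because $2\ne0$ in $K$. Hence the weight spaces of $\ad D(A)$ in $A$ are $H(A)$, of weight $0$, and the nonzero spaces $A_{ij}$, of weight $\af_{ij}$. The roots are the nonzero weights and their negatives.

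By Lemma~\ref{lem-adapted}, conjugation by $\vf$ maps $\ad D(A)$ onto $\ad D(B)$. Let $\theta$ be the inverse transpose of this map. Then $\vf$ maps the space of weight $\af$ onto the space of weight $\theta(\af)$.
\end{proof}

\begin{corollary}\label{cor-quiver}
If $A$ is basic, then so is $B$. In this case, if $\theta(\af_{ij})=\af_{kl}$, the number of arrows $i\to j$ in the quiver of $A$ equals the number of arrows $k\to l$ in the quiver of $B$.
\end{corollary}
\begin{proof}
An algebra is basic if and only if it is solvable as a Lie algebra, since $\mathfrak{gl}_n(K)$ is not solvable for $n\ge2$. For basic $A$ with radical $J$, the space $J+Z(A)$ is the sum of $O(A)$ and the set of ad-nilpotent elements of $H(A)$. So $\vf$ maps $J+Z(A)$ onto $J(B)+Z(B)$, and $[J,J]$ onto $[J(B),J(B)]$. It remains to note that $e_i[J,J]e_j=e_iJ^2e_j$ for $i\ne j$, because $xy=[x,y]$ for $x\in e_iJ$ and $y\in Je_j$.
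\end{proof}

\section{Lie isomorphisms on the ideal $T(A)$}\label{sec-T}

We keep $\vf$ and $\theta$ as in Section~\ref{sec-frames}. In this section $A$ and $B$ are arbitrary algebras.

A \emph{word} is a sequence $w=(x_1,\dots,x_m)$, $m\geq 1$, of \emph{letters} $x_s\in A_{i_{s-1}i_s}$, where $i_{s-1}$ and $i_s$ are adjacent. Its \emph{support} is $\{i_0,\dots,i_m\}$ and its \emph{product} is $\ol w=x_1\cdots x_m$. It is \emph{closed} if $i_0=i_m$. If the support is not a clique, then $\ol w=0$, since some subword joins two distinct non-adjacent vertices.

A word is \emph{wide} if its support is a clique with at least three vertices. Its \emph{sign} $\ve$ is then the sign of this clique. A wide word has three consecutive vertices that are distinct. Also, multiplication by an element of $H(A)$ can be absorbed into the first or last letter. It follows that $T(A)$ is spanned by the products of wide words. For a wide word put
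\[
\wh w=\begin{cases}\vf(x_1)\cdots\vf(x_m), & \ve=1,\\ (-1)^{m-1}\vf(x_m)\cdots\vf(x_1), & \ve=-1.\end{cases}
\]
Replacing $\vf$ by the Lie isomorphism $-\vf:A\to B^{\op}$ replaces $\theta$ by $-\theta$ and $\wh w$ by $-\wh w$. In the proofs below it therefore suffices to treat words of sign $1$.

\begin{lemma}\label{lem-open}
If $w$ is wide and not closed, then $\vf(\ol w)=\wh w$.
\end{lemma}
\begin{proof}
Let $(\lb,1)$ be the chart on the support $C$, so that $\vf(A_{ij})=B_{\lb(i)\lb(j)}$ for distinct $i,j\in C$. If $i,j,k\in C$ are distinct, $x\in A_{ij}$ and $y\in A_{jk}$, then
\begin{equation}\label{eq-two}
\vf(xy)=\vf([x,y])=[\vf(x),\vf(y)]=\vf(x)\vf(y).
\end{equation}
This settles the case $m=2$. Let $m\ge3$. If $i_{s-1},i_s,i_{s+1}$ are distinct, we may merge $x_s$ and $x_{s+1}$ into the single letter $x_sx_{s+1}$. By~\eqref{eq-two}, this changes neither the product of the letters nor the product of their images. By induction, it is enough to find a merger that leaves the word wide.

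Choose any such $s$, and suppose that the merged word is not wide. It then alternates between $i_{s-1}$ and $i_{s+1}$. It is not closed and has at least two letters, so it visits each of these two vertices at least twice. If $s\ge2$, then $i_{s-2}=i_{s+1}$, and we merge $x_{s-1}$ and $x_s$ instead. This deletes one occurrence of $i_{s-1}$ and keeps the support unchanged. If $s=1$, we merge $x_2$ and $x_3$, with the same effect.
\end{proof}

\begin{lemma}\label{lem-concat}
Let $w$ be a wide word of sign $1$, and let $y$ be a letter. Then either the concatenation $(w,y)$ is a wide word of sign $1$, or $\ol w\,y=0$ and $\wh w\,\vf(y)=0$. The analogous statement holds for $(y,w)$. In particular, if $w$ is closed, then
\begin{equation}\label{eq-closed}
\vf(\ol w\,y)=\wh w\,\vf(y),\qquad \vf(y\,\ol w)=\vf(y)\,\wh w.
\end{equation}
\end{lemma}
\begin{proof}
Let $C_1$ be the support of $w$, let $y\in A_{kl}$, and put $C_2=\{k,l\}$. If $C_1\cup C_2$ is not a clique, then neither is $C_1'\cup C_2'$, by Lemma~\ref{lem-chart}. So both products vanish.

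Otherwise $C_1\cup C_2$ has a chart $(\lb,1)$, with $\wh w\in B_{\lb(i_0)\lb(i_m)}$ and $\vf(y)\in B_{\lb(k)\lb(l)}$. Both products vanish if $k\ne i_m$. If $k=i_m$, then $(w,y)$ is wide of sign $1$. When $w$ is closed, $(w,y)$ is not, so~\eqref{eq-closed} follows from Lemma~\ref{lem-open}. The argument on the left is the same.
\end{proof}

\begin{lemma}\label{lem-closed}
For a closed wide word $w$, the element $\omega(w)=\vf(\ol w)-\wh w$ is central in $B$. It does not change under cyclic rotation of $w$.
\end{lemma}
\begin{proof}
We have $m\ge3$. The word $(x_2,\dots,x_m)$ has the same support as $w$ and is not closed. By Lemma~\ref{lem-open},
\begin{equation}\label{eq-omega}
\omega(w)=\vf(x_1\cdot x_2\cdots x_m)-\vf(x_1)\,\vf(x_2\cdots x_m).
\end{equation}
In the same way, $\omega(x_2,\dots,x_m,x_1)=\vf(x_2\cdots x_m\cdot x_1)-\vf(x_2\cdots x_m)\vf(x_1)$. The two expressions are equal because $\vf$ preserves commutators. This proves the invariance under rotation.

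For a letter $y$, formula~\eqref{eq-closed} gives $[\vf(\ol w),\vf(y)]=\vf([\ol w,y])=[\wh w,\vf(y)]$. Hence $\omega(w)$ commutes with $O(B)$.

Now let $h\in H(A)$. Since $\ad h$ and $\ad\vf(h)$ are derivations which correspond under $\vf$, we have
\begin{align*}
[\vf(h),\omega(w)]&=\sum_{s=1}^m\omega(x_1,\dots,[h,x_s],\dots,x_m)\\
&=\sum_{s\bmod m}\bigl(\omega(\dots,x_s,hx_{s+1},\dots)-\omega(\dots,x_sh,x_{s+1},\dots)\bigr).
\end{align*}
In each difference, rotate both words so that the two displayed letters occupy positions $2$ and $3$. By~\eqref{eq-omega}, $\omega$ depends only on the first letter and the product of the remaining ones. So each difference is zero, and $\omega(w)$ commutes with $H(B)$ as well.
\end{proof}

Let $T^\pm\sst A$ be the span of the elements $\ol w$, and $U^\pm\sst B$ the span of the elements $\wh w$, where $w$ runs over the wide words of sign $\pm1$.

\begin{theorem}\label{thm-general}
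Let $\vf:A\to B$ be a Lie isomorphism of arbitrary algebras.
\begin{enumerate}
\item For every wide word $w$, the element $\vf(\ol w)-\wh w$ is central, and it is zero if $w$ is not closed.
\item The spaces $T^\pm$ and $U^\pm$ are ideals. We have $T(A)=T^++T^-$, $T(B)=U^++U^-$, and
\[
T^+T^-=T^-T^+=0,\qquad U^+U^-=U^-U^+=0.
\]
\item The assignments $\ol w\mapsto\pm\wh w$ induce an isomorphism $\psi^+:(T^+)^\flat\to(U^+)^\flat$ and an anti-isomorphism $\psi^-:(T^-)^\flat\to(U^-)^\flat$. On $T^\pm$, the map $\vf$ agrees with $\pm\psi^\pm$ modulo $Z(B)+N(B)$.
\item For every $a\in A$ there is an element $z_a$ of the centroid of $(U^+)^\flat$ such that, for all $t\in(T^+)^\flat$,
\[
\vf(a)\psi^+(t)-\psi^+(at)=z_a(\psi^+(t))=\psi^+(t)\vf(a)-\psi^+(ta).
\]
It commutes with the left and right multiplications by $O(B)$, and it is zero if $a\in O(A)$. The corresponding statement for $\psi^-$ is obtained by passing to $-\vf:A\to B^{\op}$.
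\end{enumerate}
If $\G(A)$ is $3$-connected and $B$ is connected, then $T^+=0$ or $T^-=0$.
\end{theorem}
\begin{proof}
Part (i) consists of Lemmas~\ref{lem-open} and~\ref{lem-closed}.

(ii) The space $T^+$ is stable under multiplication by $H(A)$, and by $O(A)$ in view of Lemma~\ref{lem-concat}. The same holds for $T^-$. If the products of two wide words have nonzero product, then the union of their supports is a clique, so their signs agree. This proves the assertions about $A$.

The map $(x_1,\dots,x_m)\mapsto(\vf(x_1),\dots,\vf(x_m))$ is a bijection from the wide words of sign $1$ for $\vf$ onto those for $\vf^{-1}$. It interchanges the roles of $\ol w$ and $\wh w$. For sign $-1$ one also reverses the order. So $U^\pm$ are the ideals $T^\pm$ of $\vf^{-1}$.

(iii) Let $t=\sum c_w\ol w\in N(A)$, where the words have sign $1$, and put $u=\sum c_w\wh w$. We claim that $u\in N(B)$. The non-closed words contribute the $O(A)$-component of $t$, which is zero. By (i), they contribute zero to $u$ too. So we may assume that all the words are closed, whence $u\in H(B)$. For any letter $y$, formula~\eqref{eq-closed} gives $u\vf(y)=\vf(ty)=0$ and $\vf(y)u=0$. This proves the claim.

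Thus $\psi^+$ is well defined. The same construction for $\vf^{-1}$ gives its inverse. By Lemma~\ref{lem-concat},
\begin{equation}\label{eq-module}
\psi^+(ty)=\psi^+(t)\vf(y),\qquad\psi^+(yt)=\vf(y)\psi^+(t)\qquad(t\in (T^+)^\flat,\ y\in O(A)).
\end{equation}
Applying~\eqref{eq-module} letter by letter shows that $\psi^+$ is multiplicative. The last assertion of (iii) follows from (i).

(iv) We have $\psi^+([a,t])=[\vf(a),\psi^+(t)]$. For $a\in O(A)$ this follows from~\eqref{eq-module}. For $a\in H(A)$ it follows by applying the derivations $\ad a$ and $\ad\vf(a)$ to $\ol w$ and $\wh w$, one letter at a time. Hence the two outer expressions in (iv) are equal, and we use them to define $z_a$. By~\eqref{eq-module}, the first shows that $z_a$ commutes with right multiplication by $O(B)$, and the second does the same on the left. Since $U^+$ is spanned by products of elements of $O(B)$, the map $z_a$ lies in the centroid. It vanishes for $a\in O(A)$ by~\eqref{eq-module}.

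Finally, if $\G(A)$ is $3$-connected and $B$ is connected, then all cliques with at least three vertices have the same sign, by Proposition~\ref{prop-whitney}.
\end{proof}

\section{Twists of path algebras and Lie isomorphisms of thin algebras}\label{sec-thin}

Let $Q$ be a thin quiver on $X$, and let $\G$ be a connected graph on $X$ in which the ends of every arrow are adjacent. Define $F=F(Q,\G)$ to be the quotient of $KQ$ by the span of the paths that visit two distinct non-adjacent vertices. This algebra may be infinite-dimensional. It has a basis consisting of the trivial paths $e_i$ and the \emph{clique paths}, that is, the paths whose support is a clique.

The space $[F,F]$ is spanned by the non-closed clique paths and by the differences between a closed clique path and its rotations. For a clique $C$, let $F_C$ be the subalgebra spanned by the paths with all vertices in $C$. Every presentation $\pi:KQ\to A$ factors through $F(Q,\G(A))$, and we denote the induced map by $\pi$ as well.

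Let $\theta:\G\to\G'$ be a root isomorphism onto a connected graph. Define a quiver $Q^\theta$ on the vertices of $\G'$ by taking one arrow $a':k\to l$ for each arrow $a:i\to j$, where $\theta(\af_{ij})=\af_{kl}$. This quiver is thin. Put $F^\theta=F(Q^\theta,\G')$. A chart $(\lb,\ve)$ on a clique $C$ gives a linear bijection $\Theta_{\lb,\ve}:F_C\to F^\theta_{C'}$, defined by
\[
e_i\mapsto\ve e_{\lb(i)},\qquad a_1\cdots a_m\mapsto\begin{cases}a_1'\cdots a_m', & \ve=1,\\ (-1)^{m-1}a_m'\cdots a_1', & \ve=-1.\end{cases}
\]
This map is an isomorphism or the negative of an anti-isomorphism.

\begin{definition}
We call $\theta$ \emph{coherent} if, for each $2$-cycle of $Q$, all triangles of $\G$ containing its two vertices have the same sign.
\end{definition}

If $Q$ has no $2$-cycles, then every $\theta$ is coherent. By Proposition~\ref{prop-whitney}, the same is true if $\G$ is $3$-connected.

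Choose one of the two charts on each edge of $\G$. If $\theta$ is coherent and the edge carries a $2$-cycle, choose the chart whose sign is that of the triangles containing the edge, if there are any. For a clique path $p$, put $\Theta(p)=\Theta_{\lb,\ve}(p)$, where $(\lb,\ve)$ is the chart on the support of $p$, and extend linearly.

\begin{lemma}\label{lem-Theta}
The map $\Theta$ restricts to a Lie isomorphism $[F,F]\to[F^\theta,F^\theta]$ that does not depend on the chosen charts. If $\theta$ is coherent, then $\Theta$ extends to a Lie isomorphism $F\to F^\theta$.
\end{lemma}
\begin{proof}
Let $C$ be an edge. If it carries no $2$-cycle, then $[F_C,F_C]$ is spanned by arrows. If it carries a $2$-cycle $x,y$, then, since $Q$ is thin, $[F_C,F_C]$ is spanned by
\begin{equation}\label{eq-edge}
(xy)^rx,\qquad (yx)^ry,\qquad (xy)^{r+1}-(yx)^{r+1}\qquad(r\ge0).
\end{equation}
In both cases the two charts give the same map on $[F_C,F_C]$. Consequently, for every clique $C$ and every chart on it, $\Theta$ agrees with $\Theta_{\lb,\ve}$ on $[F_C,F_C]$. If $\theta$ is coherent, then $\Theta$ agrees with $\Theta_{\lb,\ve}$ on all nontrivial paths in $F_C$, where $(\lb,\ve)$ is the unique or chosen chart on $C$.

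Up to signs, $\Theta$ is a bijection between the clique paths of $F$ and those of $F^\theta$. It maps $[F,F]$ onto $[F^\theta,F^\theta]$. Let $p$ and $q$ be two of the spanning elements of $[F,F]$ listed above or, in the coherent case, any two clique paths. Let $C_1$ and $C_2$ be their supports. If $C=C_1\cup C_2$ is a clique, then $\Theta([p,q])=[\Theta(p),\Theta(q)]$ holds inside $F^\theta_{C'}$. Otherwise both sides are zero, by Lemma~\ref{lem-chart}.

It remains to define $\Theta$ on the span $D$ of the trivial paths. As $\G$ is connected, $V(\G)$ is the dual of $D/K1$, and similarly for $\G'$ and the corresponding span $D'$. So there is a linear bijection $\Theta:D\to D'$ with $\theta(\af)(\Theta(d))=\af(d)$ for all $\af\in V(\G)$ and $d\in D$. A clique path of weight $\af$ is sent to an element of weight $\theta(\af)$. Hence $\Theta([d,p])=[\Theta(d),\Theta(p)]$.
\end{proof}

\begin{remark}
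Charts compose, so the construction of $\Theta$ on $[F,F]$ is compatible with composition of root isomorphisms. By Proposition~\ref{prop-whitney}, every $\Theta$ is therefore a composition of relabellings and of maps attached to twists. The map attached to the twist of Definition~\ref{def-twist} leaves the part of $F$ over $X_1\cup S$ unchanged. It replaces the part over $X_2\cup S$ by its opposite, with $u$ and $v$ interchanged.
\end{remark}

From now on, $A$ is a connected algebra with a presentation $\pi:KQ\to A$ by a thin quiver, and $F=F(Q,\G(A))$.

\begin{theorem}\label{thm-thin}
Let $\vf:A\to B$ be a Lie isomorphism onto a connected algebra, with adapted frame $(f_k)$ and root isomorphism $\theta$. Then $e_k\mapsto f_k$, $a'\mapsto\vf\pi(a)$ defines a homomorphism $\rho:F^\theta\to B$, which is surjective if $B$ is thin.
\begin{enumerate}
\item We have $\vf\pi=\rho\Theta$ on $[F,F]$. Among the Lie isomorphisms with the same adapted frames, this identity determines $\vf$ up to a central-valued map vanishing on commutators.
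\item If $\theta$ is coherent, then
\[
\vf\pi=\rho\Theta+\nu\quad\text{on }F,
\]
where $\nu:F\to Z(B)$ is linear and vanishes on $[F,F]$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop-theta}, the assignment defines a homomorphism $KQ^\theta\to B$. It factors through $F^\theta=F(Q^\theta,\G(B))$.

(i) A clique path $p=a_1\cdots a_m$ through at least three vertices gives a wide word $w=(\pi(a_1),\dots,\pi(a_m))$, with $\ol w=\pi(p)$ and $\wh w=\rho\Theta(p)$. By Lemmas~\ref{lem-open} and~\ref{lem-closed}, the maps $\vf\pi$ and $\rho\Theta$ agree on such paths when they are not closed, and on differences of rotations when they are closed.

The remaining spanning elements of $[F,F]$ are the arrows and the elements~\eqref{eq-edge}. The latter lie in the Lie algebra generated by $x$ and $y$. Indeed,
\[
[[x,y],(xy)^rx]=2(xy)^{r+1}x,\qquad[(xy)^rx,y]=(xy)^{r+1}-(yx)^{r+1},
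\]
and the same identities hold with $x$ and $y$ interchanged. On $[F,F]$, both $\vf\pi$ and $\rho\Theta$ are Lie homomorphisms, and they agree on arrows. So they agree on~\eqref{eq-edge} as well.

It follows that the image of $\rho$ contains $D(B)$ and $\vf([A,A])=[B,B]\supseteq O(B)$. Hence $\rho$ is surjective if $B$ is thin.

Let $\vf_1$ be another Lie isomorphism with the same adapted frames, equal to $\vf$ on $[A,A]$. For $h\in H(A)$, the element $\vf^{-1}\vf_1(h)-h$ belongs to $H(A)$ and commutes with $O(A)$. It is central, since $D(A)$ and $O(A)$ generate $A$. So $\vf_1-\vf$ is central-valued.

(ii) The maps $\vf\pi$ and $\rho\Theta$ are now Lie homomorphisms on all of $F$. Their difference $\nu$ vanishes on $[F,F]$. The space $F$ is spanned by $[F,F]$ and the closed paths, including the trivial ones, so $\nu(F)\sst H(B)$. For $g\in F$ and $p\in[F,F]$ we have
\[
[\nu(g),\rho\Theta(p)]=\vf\pi([g,p])-\rho\Theta([g,p])=0.
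\]
Thus $\nu(g)$ commutes with the images under $\rho$ of all arrows and trivial paths, and hence with $\rho(F^\theta)$. For $g,g_1\in F$, expanding $[\vf\pi(g),\vf\pi(g_1)]=[\rho\Theta(g),\rho\Theta(g_1)]$ now gives $[\nu(g),\nu(g_1)]=0$. Since $B=\rho(F^\theta)+\nu(F)$, the values of $\nu$ are central.
\end{proof}

We next determine which pairs $(\theta,\rho)$ occur.

\begin{theorem}\label{thm-criterion}
Suppose that $Q$ has no $2$-cycles, or that $\G(A)$ is $3$-connected. A connected thin algebra $B$ is Lie isomorphic to $A$ if and only if $\dim B=\dim A$ and there are a root isomorphism $\theta$ from $\G(A)$ onto a connected graph and a surjective homomorphism $\rho:F^\theta\to B$ such that
\begin{equation}\label{eq-kernels}
\ker\rho\cap[F^\theta,F^\theta]=\Theta(\ker\pi\cap[F,F]).
\end{equation}
If the dimensions are equal, every such pair $(\theta,\rho)$ yields a Lie isomorphism $\vf:A\to B$ with $\vf\pi=\rho\Theta$ on $[F,F]$, and all Lie isomorphisms $A\to B$ arise in this way.
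\end{theorem}
\begin{proof}
Necessity and the last assertion follow from Theorem~\ref{thm-thin}(i), since $\vf$ is injective.

Conversely, let $(\theta,\rho)$ be given. By hypothesis $\theta$ is coherent, so $\Theta:F\to F^\theta$ is a Lie isomorphism. The Lie ideals $I=\ker\pi$ and $I'=\ker\rho\Theta$ of $F$ have the same finite codimension. By~\eqref{eq-kernels}, they have the same intersection with $[F,F]$.

Consider the finite-dimensional Lie algebra $L=F/(I\cap I')$, and let $S$ and $S'$ be the images of $I$ and $I'$ in it. Then $\dim S=\dim S'$ and $S\cap[L,L]=S'\cap[L,L]=0$. Two subspaces of equal dimension in $L/[L,L]$ have a common complement. Hence $S$ and $S'$ have a common complement $W$ in $L$ that contains $[L,L]$. In particular, $W$ is a Lie subalgebra. The maps $\pi$ and $\rho\Theta$ induce Lie isomorphisms $W\to A$ and $W\to B$. The second, composed with the inverse of the first, is the required $\vf$.
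\end{proof}

In the next two corollaries, $A$ is basic, $\pi$ is admissible, and $I$ denotes the kernel of $\pi$ in $F$. If $\theta$ is coherent and $\Theta(I)$ is an associative ideal, we put $A^\theta=F^\theta/\Theta(I)$. We then write $\tau_\theta:A\to A^\theta$ for the Lie isomorphism induced by $\Theta$.

\begin{corollary}\label{cor-acyclic}
Suppose that $Q$ has no $2$-cycles and $Z(A)=K$. Then every Lie isomorphism from $A$ onto any algebra $B$ is some $\tau_\theta$ followed by a proper Lie isomorphism, and $B\cong A^\theta$. In particular, only finitely many algebras, up to isomorphism, are Lie isomorphic to $A$. If $\G(A)$ is $3$-connected, all these Lie isomorphisms are proper.

If $Q$ is acyclic, then the hypotheses hold, and $A^\theta$ is defined for every root isomorphism $\theta$ from $\G(A)$ onto a connected graph. So the algebras Lie isomorphic to $A$ are precisely those obtained from $A$ by sequences of twists.
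\end{corollary}
\begin{proof}
Let $\vf:A\to B$ be a Lie isomorphism. Then $Z(B)=K$, so $B$ is connected, and $B$ is basic by Corollary~\ref{cor-quiver}. Write $\vf\pi=\rho\Theta+\nu$ as in Theorem~\ref{thm-thin}(ii). The values of $\nu$ are scalars, so $\rho$ is surjective.

For $r\in I$, the element $\rho\Theta(r)=-\nu(r)$ is a scalar. It also lies in $J(B)$, because $\Theta(r)$ is a combination of nontrivial paths and $O(B)\sst J(B)$. So it is zero. Comparing codimensions, we get $\Theta(I)=\ker\rho$. Thus $\rho$ induces an isomorphism $A^\theta\to B$, the map $\nu$ factors through $A$, and $\vf\tau_\theta^{-1}$ is proper.

There are finitely many $\theta$ up to relabelling. In the $3$-connected case, Proposition~\ref{prop-whitney} shows that $\Theta$ can be chosen to be an isomorphism or the negative of an anti-isomorphism.

If $Q$ is acyclic, then $H(A)=D(A)$, so $Z(A)=K$. Neither $F$ nor $F^\theta$ has a nontrivial closed clique path. The Lie ideal $\Theta(I)$ is spanned by its elements $r$ lying in the spaces $e_kF^\theta e_l$ with $k\ne l$. For such an $r$ and any arrow $a'$, at least one of $ra'$ and $a'r$ is zero. Hence both belong to $K[r,a']\sst\Theta(I)$, and $\Theta(I)$ is an associative ideal.
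\end{proof}

Put $\soc A=\{a\in J(A): aJ(A)=J(A)a=0\}$.

\begin{corollary}\label{cor-socle}
Suppose that $\G(A)$ is $3$-connected. If a connected thin algebra $B$ is Lie isomorphic to $A$, then $B/\soc B$ is isomorphic or anti-isomorphic to $A/\soc A$.
\end{corollary}
\begin{proof}
After relabelling, and replacing $B$ by $B^{\op}$ if necessary, we may assume that $\theta$ is the identity. Then $\rho:F\to B$ is surjective, and $I'=\ker\rho$ satisfies $I'\cap[F,F]=I\cap[F,F]$. Let $F_+$ be the span of the nontrivial paths. Both algebras are basic, so $F_+$ is the preimage of $J(A)$ under $\pi$, and of $J(B)$ under $\rho$.

Let $r\in e_iF_+e_j$ and let $a$ be an arrow. As $Q$ has no loops, $ra$ and $ar$ lie in different Peirce spaces whenever both are nonzero. Therefore $\pi(r)\in\soc A$ if and only if $[r,a]\in I$ for all arrows $a$. Likewise, $\rho(r)\in\soc B$ if and only if $[r,a]\in I'$ for all arrows $a$. These two conditions are the same, so $\pi^{-1}(\soc A)=\rho^{-1}(\soc B)$.
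\end{proof}

This applies, for instance, to the preprojective algebras of Dynkin type, whose Peirce graphs are complete. We finish with four examples. The first two show that twists and changes of the socle really occur. The last two show that the restrictions on the quiver are needed.

\begin{example}
Let $A$ be the incidence algebra of the poset with $1<3$, $2<3$ and $3<4$. Twist it with $X_1=\{1\}$, $S=\{3,4\}$ and $X_2=\{2\}$. Then $A^\theta$ is the path algebra of $1\to3\to4\to2$ modulo the path of length $3$. This is not an incidence algebra, although it is Lie isomorphic to one. Here $T^+=Ke_{14}$ and $T^-=Ke_{24}$.
\end{example}

\begin{example}
Let $Q$ have arrows $a_1,a_2:1\to2$, $b:2\to3$ and $c:3\to1$, so that $F=KQ$ when $\G$ is a triangle. Let $I$ be spanned by $a_1bc$, $a_2bc$ and the paths of length at least $4$. Define $I'$ in the same way, with $bca_2$ in place of $a_2bc$. In length $3$, both ideals meet $[F,F]$ trivially. By Theorem~\ref{thm-criterion}, $F/I$ and $F/I'$ are Lie isomorphic. Their diagonal Peirce spaces have dimensions $(1,3,3)$ and $(2,2,3)$, so they are neither isomorphic nor anti-isomorphic.
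\end{example}

\begin{example}\label{ex-thick}
Let $Q$ be any quiver without loops that is not thin. Choose distinct arrows $x,z:1\to2$ and an arrow $y:2\to1$. Let $A$ be $KQ$ modulo all paths of length at least $2$ except $xy$, $yx$, $zy$, $yz$, $xyz$ and $zyx$. For $c\in K^*$, define a linear map $\vf_c$ that fixes the trivial paths, the arrows, and
\[
xy-yx,\qquad zy-yz,\qquad xyz+zyx,
\]
and multiplies $xy+yx$, $zy+yz$ and $xyz-zyx$ by $c$. It preserves weights. Up to order, the only nonzero brackets between the listed elements of the radical are
\begin{gather*}
[x,y]=xy-yx,\qquad[z,y]=zy-yz,\\
[xy\mp yx,z]=xyz\pm zyx,\qquad[zy\mp yz,x]=zyx\pm xyz.
\end{gather*}
So $\vf_c$ is a Lie automorphism. It fixes all arrows, but
\[
\vf_c(xyz)=\tfrac{1+c}{2}\,xyz+\tfrac{1-c}{2}\,zyx.
\]
For $c\ne\pm1$, this product is neither preserved nor reversed. Hence, if $|K|>3$, the description in Theorem~\ref{thm-thin}(i) fails for every loop-free quiver that is not thin. It also follows that three vertices cannot be replaced by two in Theorem~\ref{thm-general}(i).
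\end{example}

\begin{example}\label{ex-loop}
Let $R=K[t]/(t^2)$. For $p=1,2$, let $A_p$ be the algebra of upper triangular $3\times3$ matrices over $R$ whose $(p,p)$-entry lies in $K$. Each $A_p$ is a complement to the central subspace $Kt\cdot1$ in the algebra of all upper triangular $3\times 3$ matrices over $R$. So projection along this subspace is a Lie isomorphism $\vf:A_1\to A_2$.

Both algebras have center $K$ and complete Peirce graph. The quiver of $A_p$ is $1\to2\to3$ with a loop at each vertex other than $p$. Thus $A_1$ and $A_2$ are neither isomorphic nor anti-isomorphic, even modulo their socles. So Corollaries~\ref{cor-acyclic} and~\ref{cor-socle} fail in the presence of loops. For $a=te_{22}$ we have $\vf(a)=-te_{11}-te_{33}$, and $z_a$ is multiplication by $-t$ on $T(A_2)=Re_{13}$. Hence the centroid term in Theorem~\ref{thm-general}(iv) cannot be omitted.
\end{example}

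\begin{thebibliography}{99}

\bibitem{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras}, Vol.~1, Cambridge University Press, 2006.

\bibitem{BBCM} K.~I. Beidar, M.~Bre\v{s}ar, M.~A. Chebotar and W.~S. Martindale, On Herstein's Lie map conjectures, I, \emph{Trans. Amer. Math. Soc.} 353 (2001), 4235--4260.

\bibitem{BE} D.~Benkovi\v{c} and D.~Eremita, Commuting traces and commutativity preserving maps on triangular algebras, \emph{J. Algebra} 280 (2004), 797--824.

\bibitem{Bez} O.~Bezushchak, Lie and Jordan isomorphisms of algebras of triangular matrices over associative rings, arXiv:2607.06418.

\bibitem{BKZ} O.~Bezushchak, I.~Kashuba and E.~Zelmanov, On Lie isomorphisms of rings, arXiv:2502.18903.

\bibitem{Bre} M.~Bre\v{s}ar, Commuting traces of biadditive mappings, commutativity-preserving mappings and Lie mappings, \emph{Trans. Amer. Math. Soc.} 335 (1993), 525--546.

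\bibitem{Cao} Y.~Cao, Automorphisms of certain Lie algebras of upper triangular matrices over a commutative ring, \emph{J. Algebra} 189 (1997), 506--513.

\bibitem{Dok} D.~\v{Z}. {\DJ}okovi\'c, Automorphisms of the Lie algebra of upper triangular matrices over a connected commutative ring, \emph{J. Algebra} 170 (1994), 101--110.

\bibitem{FKS} \'E.~Z. Fornaroli, M.~Khrypchenko and E.~A. Santulo Jr., Lie automorphisms of incidence algebras, arXiv:2012.06661.

\bibitem{FKS2} \'E.~Z. Fornaroli, M.~Khrypchenko and E.~A. Santulo Jr., Proper Lie automorphisms of incidence algebras, arXiv:2108.03765.

\bibitem{Her} I.~N. Herstein, Lie and Jordan structures in simple, associative rings, \emph{Bull. Amer. Math. Soc.} 67 (1961), 517--531.

\bibitem{Mar} W.~S. Martindale, Lie isomorphisms of prime rings, \emph{Trans. Amer. Math. Soc.} 142 (1969), 437--455.

\bibitem{Sic} S.~Siciliano, Cartan subalgebras in Lie algebras of associative algebras, \emph{Comm. Algebra} 34 (2006), 4513--4522.

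\bibitem{Tho} C.~Thomassen, Whitney's $2$-switching theorem, cycle spaces, and arc mappings of directed graphs, \emph{J. Combin. Theory Ser. B} 46 (1989), 257--291.

\bibitem{Wag} D.~K. Wagner, On theorems of Whitney and Tutte, \emph{Discrete Math.} 57 (1985), 147--154.

\bibitem{Whi} H.~Whitney, $2$-isomorphic graphs, \emph{Amer. J. Math.} 55 (1933), 245--254.

\end{thebibliography}

\end{document}
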